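\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\toindis}{\xrightarrow{\,d\,}}
\newcommand{\toinp}{\xrightarrow{\,\P\,}}

\begin{document}

\title[Targeted cutting of the random recursive tree]{On the number of cuts in the targeted cutting of the random recursive tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

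\begin{abstract}
Targeted cutting deletes the vertices of a random recursive tree in decreasing order of degree, discards whatever becomes disconnected from the root, and stops when it reaches the root. Eslava, L\'opez and Ortiz proved that the number of cuts $X_n$ is at most $n^{1-\log 2+o(1)}$ and asked whether $\log X_n$ grows like $\log n$. We show that their exponent is the correct one, and we determine $X_n$ up to a Mittag-Leffler factor and $\E X_n$ up to a factor $1+o(1)$. The fluctuations of $\log X_n$ have order $\sqrt{\log n}$, and their limit is a non-Gaussian law with an atom of mass $1-\log 2$.

We also obtain the size of the remaining tree, the size of the first tree that is cut off, and the number of cuts needed to remove a fixed fraction of the vertices.

The proofs follow a tagged vertex in the Yule tree, a description that can be phrased as a continuous-time version of the Kingman coalescent construction of the tree.
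\end{abstract}

\maketitle

\section{Introduction}

Cutting procedures are among the oldest topics in the theory of random recursive trees. Meir and Moon~\cite{MM} removed uniformly chosen edges, each time keeping the component of the root, and showed that isolating the root takes about $n/\log n$ cuts on average. The limit law of this number was found by Drmota, Iksanov, M\"ohle and R\"osler~\cite{DIMR} and by Iksanov and M\"ohle~\cite{IM}. Janson~\cite{Jan} observed that, in any tree, the cuts can be counted as records along the paths from the root.

Random cuts model accidental failures. A deliberate attack would go for the best connected vertices first, and such attacks have been studied for scale-free graphs in~\cite{BR,CEBH}. For the random recursive tree, Eslava, L\'opez and Ortiz~\cite{ELO} introduced \emph{targeted cutting}, in which vertices are deleted in decreasing order of degree until the root is reached. The number of cuts $X_n$ is at most the number of vertices whose degree is at least that of the root. They showed that the latter is $n^{1-\log 2+o(1)}$ in probability. This quantity, the rank of the root by degree, is also discussed in the recent study~\cite{CDL} of centrality measures.

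The bound ignores the fact that a vertex is never cut if one of its ancestors is deleted first, and to our knowledge no non-trivial lower bound on $X_n$ has been proved. The concluding section of~\cite{ELO} asks whether $\log X_n$ grows like $\log n$. It also points to the difficulty of describing the remaining tree, and leaves open the size of the first tree that is cut off.

This paper answers these questions. We prove that $X_n=n^{1-\log 2+o(1)}$ in probability and then go down to constant order. For example,
\[
\E X_n\sim (0.53\ldots)\, n^{1-\log 2}(\log n)^{1/4}\exp\big(-(0.351\ldots)\sqrt{\log n}\big).
\]
The distribution of $X_n$ has two regimes. If the root has a large degree, most cuts occur just before the root is reached. If the degree of the root is below about $\log n-0.505\sqrt{\log n}$, which has limiting probability $1-\log 2$, then the procedure \emph{saturates}: the remaining tree shrinks faster than new targets appear, and the degree of the root no longer affects $X_n$ asymptotically.

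Our main tool is a description of the Yule tree seen from a tagged vertex, which can be phrased in terms of the Kingman coalescent construction of the random recursive tree. That construction goes back to Pittel~\cite{Pit} and was developed by Addario-Berry and Eslava~\cite{AE}, Eslava~\cite{Esl} and Lodewijks~\cite{Lod}. In~\cite{Lod}, the degree, label and depth of a vertex are read off jointly from one sequence of fair coin flips. The opening run of wins gives the degree, the first loss gives the label, and the number of losses gives the depth. Our description resembles this one, with one more piece of information attached to each loss, namely the degree of the ancestor that it creates. The event that a vertex is cut then becomes the event that a thinned Poisson process of losses is empty. This gives exact first moments and sharp second moments.

\medskip
\noindent\textbf{Notation.} Logarithms are natural, and $L:=\log n$ throughout. We write $[n]:=\{1,\ldots,n\}$, $x\vee y:=\max\{x,y\}$ and $x_+:=x\vee0$. The variable $N$ is standard normal, with density $\varphi$ and distribution function $\Phi$. The variable $\Pi_t$ is Poisson with mean $t$, and $U$ is uniform on $(0,1)$ and independent of it. Positive constants $c,C$ may change from line to line. Limits are taken as $n\to\infty$, and $o_\P$, $O_\P$ have their usual meaning. The main symbols are listed below.

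\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Meaning}\\
\hline
$\kappa_n(v)$ & Priority of $v$: its degree plus a uniform tie-breaker\\
$D_n$, $K_n$ & Degree and priority of the root\\
$X_n$, $R_n$ & Number of cuts, and size of the tree when the root is reached\\
$X_n(x)$, $R_n(x)$ & The corresponding quantities at level $x$\\
$\gamma$, $\xi_*$ & $1-\log 2$ and $\Phi^{-1}(\gamma)$\\
$a_t$, $b_t$, $f_t$ & Normalising functions, see \eqref{eq:ab}\\
$M_p$ & Mittag-Leffler variable with parameter $p$\\
$\CY_t$, $\CK_t$ & Yule tree and tagged coalescent tree of age $t$\\
\hline
\end{tabular}
\end{center}

\section{Definitions and main results}\label{sec:def}

The random recursive tree $T_n$ has vertex set $[n]$ and root $1$. Each $j\geq2$ chooses its parent uniformly from $[j-1]$, independently of the other choices. As in~\cite{ELO}, the degree $d_n(v)$ is the number of children of $v$. An \emph{ancestor} of $v$ is always different from $v$.

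\begin{definition}[Targeted cutting]
Let $(U_v)_{v\geq1}$ be independent uniform variables on $(0,1)$, independent of the tree, and call $\kappa_n(v):=d_n(v)+U_v$ the \emph{priority} of $v$. Inspect the vertices in decreasing order of priority, and stop on reaching the root. If the inspected vertex is still present, \emph{cut} it, that is, remove it together with its descendants. Otherwise skip it. Let $X_n$ be the number of cuts, and let $R_n$ be the number of vertices present when the root is reached.
\end{definition}

The priorities are computed once, in $T_n$, and the $U_v$ break ties uniformly. Put $D_n:=d_n(1)$, $K_n:=\kappa_n(1)$, and
\[
\gamma:=1-\log2,\qquad \xi_*:=\Phi^{-1}(\gamma)\approx-0.505,
\]
\[
\psi(\xi):=\varphi(\xi)-\xi(1-\Phi(\xi)),\qquad \Theta(\xi):=\xi\log2+\psi(\xi).
\]
Since $\Theta'=\Phi-\gamma$, the function $\Theta$ is strictly convex, with minimum $\Theta(\xi_*)=\varphi(\xi_*)\approx0.351$.

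\begin{theorem}[Number of cuts and final size]\label{thm:log}
We have
\[
\Big(\frac{D_n-L}{\sqrt L},\ \frac{\log X_n-\gamma L}{\sqrt L},\ \frac{\log R_n-L}{\sqrt L}\Big)\toindis\big(N,\ -\Theta(N\vee\xi_*),\ -\psi(N)\big).
\]
In particular, $\log X_n/\log n\toinp1-\log2$.
\end{theorem}

\begin{remark}
$(i)$ The last statement answers the question of~\cite{ELO}. The event $X_n=0$, on which the logarithm may be given any value, has probability $o(1)$.

$(ii)$ The law of $-\Theta(N\vee\xi_*)$ has an atom of mass $\Phi(\xi_*)=1-\log2$ at the top of its support, and is continuous elsewhere.
\end{remark}

To state a finer result, we follow the procedure level by level. For $x\geq1$, let $X_n(x)$ be the number of vertices $v\neq1$ whose priority exceeds both $x$ and the priorities of all non-root ancestors of $v$. Let $R_n(x)$ be the number of vertices $v$ such that every non-root vertex on the path from $1$ to $v$, including $v$, has priority at most $x$.

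A non-root vertex is cut exactly when its priority exceeds those of all its ancestors. So for $x\geq K_n$, the variables $X_n(x)$ and $R_n(x)$ are the number of cuts made and the number of vertices left once all priorities above $x$ have been inspected. In particular,
\[
X_n=X_n(K_n),\qquad R_n=R_n(K_n).
\]

For $t\geq0$ and $x,y\geq1$, define
\begin{equation}\label{eq:ab}
b_t(y):=\exp\big(t-\E(\Pi_t+1-y)_+\big),\qquad f_t(y):=2^{-\lfloor y\rfloor-1}b_t(y),\qquad a_t(x):=\int_x^\infty f_t(y)\dd y.
\end{equation}
For $p\in(0,1]$, let $M_p$ have the Mittag-Leffler law with parameter $p$. This law is determined by its moments $\E M_p^k=k!/\Gamma(1+kp)$. We have $M_p>0$ almost surely, and $M_1=1$. When the parameter is a function of $N$, this describes the conditional law given $N$.

\begin{theorem}[Asymptotics at constant order]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[$(i)$] We have
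\[
\Big(\frac{D_n-L}{\sqrt L},\frac{X_n}{a_L(K_n)}\Big)\toindis\big(N,M_{\Phi(N)\vee\gamma}\big),\qquad
\Big(\frac{D_n-L}{\sqrt L},\frac{R_n}{b_L(K_n)}\Big)\toindis\big(N,M_{\Phi(N)}\big).
\]
\item[$(ii)$] Let $x_n\leq1.4L$ be deterministic, with $(x_n-L)/\sqrt L\to\xi\in(-\infty,\infty]$. Then
\[
\frac{X_n(x_n)}{a_L(x_n)}\toindis M_{\Phi(\xi)\vee\gamma},\qquad \frac{R_n(x_n)}{b_L(x_n)}\toindis M_{\Phi(\xi)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The threshold $\xi_*$ comes from a competition. Lowering the level from $L+\xi\sqrt L$ by one unit doubles the number of vertices of $T_n$ at that level. It also multiplies the size of the remaining tree by about $\e^{-(1-\Phi(\xi))}$. The two effects balance when $1-\Phi(\xi)=\log2$, and the levels well below this point contribute few cuts.
\end{remark}

The next result resolves the atom in Theorem~\ref{thm:log} and gives the expected number of cuts. Let
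\begin{equation}\label{eq:An}
A_n:=c_*\,n^{\gamma}L^{1/4}\e^{-\varphi(\xi_*)\sqrt L},\qquad
c_*:=\frac{\e^{-\xi_*\varphi(\xi_*)/6}}{4\log2}\sqrt{\frac{2\pi}{\varphi(\xi_*)}}\approx1.57.
\end{equation}

\begin{theorem}[Saturation and the mean]\label{thm:mean}
With $M_\gamma$ independent of $N$,
\[
\Big(\frac{D_n-L}{\sqrt L},\frac{X_n}{A_n}\Big)\toindis\big(N,\ M_\gamma\ind_{\{N<\xi_*\}}\big),\qquad\text{and}\qquad \E X_n\sim\frac{A_n}{\Gamma(\gamma)}.
\]
\end{theorem}

Finally, we describe the early part of the procedure.

\begin{theorem}[The first cuts]\label{thm:early}\leavevmode
\begin{enumerate}
\item[$(i)$] Fix $\alpha\in(0,1)$, and let $H_n(\alpha)$ be the number of cuts after which at most $\alpha n$ vertices remain for the first time. With high probability this happens before the root is reached, and
\[
\frac{\log H_n(\alpha)-\gamma L}{\sqrt{L\log L}}\toinp-\log2.
\]
\item[$(ii)$] The number $S_n$ of vertices removed by the first cut satisfies
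\[
\frac{\log S_n-L/(2\log2)}{\sqrt{L/(4\log2)}}\toindis N.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By $(i)$, a vanishing fraction of the $X_n$ cuts already removes all but an arbitrarily small proportion of the tree. Part $(ii)$ follows from the theorem of Lodewijks~\cite{Lod} on the label of the vertex of maximum degree, together with a short urn estimate.
\end{remark}

\noindent\textbf{Outline of the paper.} Section~\ref{sec:king} sets up the coalescent. Section~\ref{sec:pre} studies the functions in \eqref{eq:ab} and recalls a fact about percolation. In Section~\ref{sec:mom} we estimate the first two moments of the numbers of cuts and survivors in a Yule tree. Section~\ref{sec:main} transfers these estimates to $T_n$ and proves Theorems~\ref{thm:log} and~\ref{thm:sharp}. Theorems~\ref{thm:mean} and~\ref{thm:early} are proved in Section~\ref{sec:rest}.

\section{Targeted cutting and the Kingman coalescent: theoretical preparations}\label{sec:king}

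\subsection{The Yule tree}
Let every individual produce children at rate one, independently of the others. Started from one individual, the family tree at time $t$ is the \emph{Yule tree} $\CY_t$. Each vertex carries its \emph{age}, the time elapsed since its birth. The ages of the children of the root form a rate-one Poisson process on $[0,t]$. Given these ages, the subtrees of the children are independent Yule trees of the corresponding ages. The size of $\CY_t$ is geometric with mean $\e^t$.

If individuals are labelled in order of birth, then the tree at the moment its size reaches $n$ has the law of $T_n$, and it is independent of the birth times. The process may equally be started from $T_m$, for any $m\leq n$. This embedding is classical; see~\cite{Pit}.

\subsection{The coalescent seen from a tagged vertex}
The Kingman $n$-coalescent of~\cite{AE,Lod} starts from $n$ isolated vertices. When $j$ trees are left, it selects two of them uniformly, and a fair coin decides which of the two roots becomes a child of the other. The tree containing a given vertex is thus selected with probability $2/j$. On the time scale $s=\log(n/j)$, selections occur at rate two. We use the following continuous-time version, in which the independence we need is exact.

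\begin{definition}[Tagged coalescent]\label{def:king}
Start with a single vertex $o$, and let the \emph{selection set} be a rate-two Poisson process on $[0,T]$. At each selection time $s$, in increasing order, take an independent copy of $\CY_s$ and flip a fair coin.
\begin{itemize}
\item On a \emph{win}, the root of the copy becomes a child of the current root.
\item On a \emph{loss}, the current root is given age $s$ and becomes a child of the root of the copy, which is the new current root.
\end{itemize}
At time $T$ the current root is given age $T$. Call the resulting tree $\CK_T$.
\end{definition}

The degree of $o$ is the length of the opening run of wins, its age is the time of the first loss, and its depth is the number of losses. The next lemma adds the degrees of its ancestors. It is a finite-time form of the description of the extended fringe of a Yule tree; see Aldous~\cite{Ald}.

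\begin{lemma}\label{lem:king}
For every non-negative functional $F$ of a tree with ages and a marked vertex,
\[
\E\sum_{v\in\CY_T}F(\CY_T,v)=\e^T\,\E F(\CK_T,o).
\]
Consequently, a sum over the non-root vertices $v$ of $\CY_T$ has the following mean. The age $t\in(0,T)$ of $v$ is integrated against $\e^{T-t}\dd t$, and given $t$:
\begin{enumerate}
\item[$(a)$] the subtree of $v$ is a copy of $\CY_t$, so that $v$ has degree distributed as $\Pi_t$;
\item[$(b)$] independently of this subtree, the ages of the non-root ancestors of $v$ form a rate-one Poisson process on $(t,T)$;
\item[$(c)$] given these ages, the degrees of the ancestors are independent of each other and of the subtree of $v$, and an ancestor of age $s$ has degree distributed as $1+\Pi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The win times and the loss times are independent rate-one Poisson processes. Condition on the loss times $t_0<\cdots<t_k$, and put $t_{k+1}:=T$. The vertex $o$ collects the trees won before $t_0$, so its subtree is a copy of $\CY_{t_0}$.

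The $i$th ancestor of $o$ arrives at time $t_{i-1}$ as the root of a copy of $\CY_{t_{i-1}}$. It then collects the trees won during $(t_{i-1},t_i)$, and receives age $t_i$. Without the branch leading to $o$, its subtree is therefore a copy of $\CY_{t_i}$. All these copies are independent. The loss times have density $\e^{-T}$ with respect to $\mathrm dt_0\cdots\mathrm dt_k$.

In $\CY_T$, sum over the vertices at depth $k+1$, applying the Mecke formula~\cite[Theorem 4.1]{LP} once at each step of the path from the root. This produces the same independent copies, integrated against $\mathrm dt_0\cdots\mathrm dt_k$. The case of no losses corresponds to $v$ being the root. Summing over $k$ proves the identity. Statements $(a)$--$(c)$ follow by conditioning on the first loss time, which has density $\e^{-t}$.
\end{proof}

The lemma remains valid if the vertices carry independent and identically distributed marks. We write
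\[
q_t(y):=\P(\Pi_t=\lfloor y\rfloor),\qquad r_t(y):=\P(1+\Pi_t+U<y).
\]
Thus $q_t$ is the density of the priority of a vertex of age $t$, and $r_t(y)$ is the probability that an ancestor of age $t$ has priority below $y$. Note that $r_t(y)$ is non-increasing in $t$. Also,
\begin{equation}\label{eq:streak}
\int_0^\infty q_t(y)\dd t=1,\qquad \int_0^\infty\e^{-t}q_t(y)\dd t=2^{-\lfloor y\rfloor-1}.
\end{equation}
The second quantity is the probability of $\lfloor y\rfloor$ wins followed by a loss. Given that event, the time of the loss has the Gamma law with shape $\lfloor y\rfloor+1$ and rate two.

\section{Preliminary results}\label{sec:pre}

\subsection{Poisson estimates}
Put $\Lambda(y):=\E(\Pi_L+1-y)_+$, so that $b_L(y)=n\e^{-\Lambda(y)}$.

\begin{lemma}\label{lem:poi}\leavevmode
\begin{enumerate}
\item[$(i)$] For $y\geq1$, we have $b_t(y)=\exp(\int_0^tr_s(y)\dd s)$. In particular, $b_0(y)=1$ and $b_t(y)\leq b_{t+s}(y)\leq\e^sb_t(y)$ for $s\geq0$.
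\item[$(ii)$] For $y\geq1$ and $t\leq3y/4$, we have $b_t(y)\geq\exp(t-C\e^{-y/30})$.
\item[$(iii)$] Uniformly in $y\in\mathbb R$ and $t\in[L-\log L,L]$, each of $r_t(y)$, $\P(\Pi_t\leq y)$ and $\P(\Pi_t+1\leq y)$ equals $\Phi((y-L)/\sqrt L)+O(L^{-1/2}\log L)$.
\item[$(iv)$] Uniformly for $\xi$ in compact sets,
\[
\Lambda(L+\xi\sqrt L)=\sqrt L\,\psi(\xi)+1-\Phi(\xi)+\tfrac16\xi\varphi(\xi)+O(L^{-1/2}).
\]
\item[$(v)$] $\Lambda(L+\beta\sqrt{L\log L})$ tends to $\infty$ if $0<\beta<1$, and to $0$ if $\beta>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(z+1)_+-z_+=\P(z+U>0)$ for real $z$, the derivative of $\E(\Pi_t+1-y)_+$ in $t$ is $1-r_t(y)$. Its value at $t=0$ is zero, which gives $(i)$.

For $s>0$, the inequality $z_+\leq\e^{sz}/s$ yields
\begin{equation}\label{eq:chern}
\E(\Pi_t+1-y)_+\leq s^{-1}\exp\big(t(\e^s-1)+s(1-y)\big).
\end{equation}
Taking $s=1/4$ gives $(ii)$. Part $(iii)$ follows from the Berry--Esseen theorem.

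By Stirling's formula, for integers $k=L+z\sqrt L$ with $|z|\leq L^{1/20}$,
\begin{equation}\label{eq:stir}
\P(\Pi_L=k)=\frac{\varphi(z)}{\sqrt L}\Big(1+\frac{z^3-3z}{6\sqrt L}+O\Big(\frac{1+z^6}{L}\Big)\Big).
\end{equation}
Larger values of $|z|$ contribute negligibly to $\E(\Pi_L-L-\xi\sqrt L)_+$, by Chernoff's bound. What remains is a Riemann sum with mesh $L^{-1/2}$. The function $z\mapsto(z-\xi)_+\varphi(z)$ is continuous and its derivative has bounded variation, so its Riemann sum has error $O(1/L)$. The same holds for the correction term. Using $(z^3-3z)\varphi(z)=-\varphi'''(z)$ and integrating by parts twice, we obtain
\[
\E(\Pi_L-L-\xi\sqrt L)_+=\sqrt L\,\psi(\xi)+\tfrac16\xi\varphi(\xi)+O(L^{-1/2}).
\]
Replace $\xi$ by $\xi-L^{-1/2}$ and use $\psi'=\Phi-1$ to get $(iv)$.

For $(v)$, let $y=L+\beta\sqrt{L\log L}$. Summing \eqref{eq:stir} over $k\in[y+\sqrt L,y+2\sqrt L]$ gives $\Lambda(y)\geq L^{(1-\beta^2)/2+o(1)}$. Taking $s=\beta\sqrt{(\log L)/L}$ in \eqref{eq:chern} gives $\Lambda(y)\leq CL^{(1-\beta^2)/2}$.
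\end{proof}

\subsection{The dominant priorities}
We next locate the priorities that contribute to $a_t(x)$. Set
\[
w:=L^{1/3},\qquad y_*:=L+\xi_*\sqrt L,\qquad \hat x:=x\vee y_*,\qquad W(x):=\{y\geq x:|y-\hat x|\leq w\},
\]
and let $h(y):=y\log2+\Lambda(y)$.

\begin{lemma}\label{lem:window}
For $n$ large, uniformly in $x\geq1$ and $T\in[L-\log L,L]$,
\[
\int_{[x,\infty)\setminus W(x)}f_T(y)\dd y\leq\e^{-cL^{1/6}}a_T(x),\qquad \log a_T(x)=L-h(\hat x)+O(\log L).
\]
In particular, $a_T(x)\geq n^{0.02}$ whenever $x\leq1.4L$.
\end{lemma}

\begin{proof}
We have $\frac12n\e^{-h(y)}\leq f_L(y)\leq n\e^{-h(y)}$. The function $h$ is convex, and its right derivative is
\[
\P(\Pi_L+1\leq y)-\gamma=\Phi\big((y-L)/\sqrt L\big)-\Phi(\xi_*)+O(L^{-1/2}\log L).
\]
This is bounded by one in absolute value. For $|y-y_*|\geq w/2$, it has the sign of $y-y_*$ and absolute value at least $cL^{-1/6}$. For $|y-y_*|\leq w/2$, it has that sign up to an error $O(L^{-1/2}\log L)=o(1/w)$. Hence, for all $y\geq x$,
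\[
h(y)-h(\hat x)\geq cL^{-1/6}\big(|y-\hat x|-w/2\big)_+-1.
\]
It follows that $a_L(x)\leq Cwn\e^{-h(\hat x)}$, and that the part of the integral outside $W(x)$ is at most $\e^{-cL^{1/6}}n\e^{-h(\hat x)}$. Integrating over $[\hat x,\hat x+1]$ gives $a_L(x)\geq cn\e^{-h(\hat x)}$. This proves both estimates for $T=L$.

The general case follows, with a smaller $c$, because $f_L/L\leq f_T\leq f_L$ by Lemma~\ref{lem:poi}$(i)$. For the last claim, use $\Lambda(\hat x)\leq\Lambda(y_*)=O(\sqrt L)$ and $1.4\log2<0.98$.
\end{proof}

\begin{lemma}\label{lem:laplace}
With $A_n$ as in \eqref{eq:An}, we have $a_L(1)\sim A_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window}, it suffices to integrate over $|y-y_*|\leq w$. Write $y=L+\xi\sqrt L$ and $\xi=\xi_*+zL^{-1/4}$. By Lemma~\ref{lem:poi}$(iv)$ and $1-\Phi(\xi_*)=\log2$, uniformly in this range,
\[
f_L(y)=(1+o(1))\,n^\gamma\,2^{y-\lfloor y\rfloor-1}\,\tfrac12\e^{-\xi_*\varphi(\xi_*)/6}\,\e^{-\sqrt L\,\Theta(\xi)}.
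\]
The quantity $\sqrt L(\Theta(\xi)-\varphi(\xi_*))$ converges to $\varphi(\xi_*)z^2/2$ locally uniformly in $z$. It is at least $\varphi(\xi_*)z^2/4$ throughout the range. The factor $2^{y-\lfloor y\rfloor-1}$ is periodic in $z$, with period $L^{-1/4}$ and mean $1/(2\log2)$. Since $\mathrm dy=L^{1/4}\dd z$, the Gaussian integral gives the claim.
\end{proof}

\subsection{Percolation on the first vertices}
The Mittag-Leffler factor comes from percolation on the oldest vertices. For a fixed parameter the next lemma is well known; see~\cite{BB,Moh}. We need a varying parameter, so we include the proof.

\begin{lemma}\label{lem:perc}
Declare each non-root vertex of $T_m$ open with probability $p$, independently. Let $C_m(p)$ be the size of the open cluster of the root. Then $\E C_m(p)\leq Cm^p$, uniformly in $m$ and $p$. If $p_m\to p\in(0,1]$ as $m\to\infty$, then $m^{-p_m}C_m(p_m)\toindis M_p$.
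\end{lemma}

\begin{proof}
Given the past, vertex $j+1$ joins the cluster with probability $pC_j(p)/j$. Writing $z^{(k)}:=z(z+1)\cdots(z+k-1)$, we get
\[
\E\, C_m(p)^{(k)}=k!\prod_{j=1}^{m-1}\Big(1+\frac{kp}{j}\Big)=\frac{k!\,\Gamma(m+kp)}{\Gamma(1+kp)\Gamma(m)}\sim\frac{k!\,m^{kp}}{\Gamma(1+kp)},
\]
uniformly in $p\in[0,1]$. The method of moments completes the proof.
\end{proof}

\section{Cuts and survivors in a Yule tree}\label{sec:mom}

The number of cuts is not monotone as the tree grows. To pass from a fixed time to a fixed size, we therefore compare priorities at two nearby times.

Let $T\in[L-\log L,L]$ and $\delta\in[0,2]$. For $v\in\CY_T$, let $\kappa^-(v)$ be its degree plus $U_v$. Let $\kappa^+(v):=\kappa^-(v)+e_v$, where $e_v$ is the number of children that $v$ produces during $(T,T+\delta]$. The $e_v$ are independent Poisson variables with mean $\delta$, independent of $\CY_T$. For $x\geq1$, we count non-root vertices $v$ of $\CY_T$ as follows:
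\begin{align*}
Y^\pm(x)&:=\#\{v:\kappa^\pm(v)>x,\text{ and }\kappa^\pm(v)>\kappa^\mp(u)\text{ for all non-root ancestors $u$ of }v\},\\
Z^\pm(x)&:=\#\{v:\kappa^\mp(u)\leq x\text{ for $u=v$ and for all non-root ancestors $u$ of }v\}.
\end{align*}
Thus $Y^-\leq Y^+$ and $Z^-\leq Z^+$, and none of these variables involves the priority of the root.

\begin{proposition}\label{prop:mom}
The following hold for $n$ large, uniformly in $T$ and $\delta$ as above.
\begin{enumerate}
\item[$(i)$] For all $x\geq1$, we have $\E Y^+(x)\leq Ca_T(x)$. For $x\in[1,1.4L]$, we have $\E Y^+(x)^2\leq Ca_T(x)^2$. If $\delta\to0$, then $\E Y^\pm(x)\sim a_T(x)$ uniformly in $x\in[1,1.4L]$.
\item[$(ii)$] Fix $A>0$. For $x\in[L-A\sqrt L,1.4L]$, we have $\E Z^+(x)^2\leq C_Ab_T(x)^2$. If $\delta\to0$, then $\E Z^\pm(x)\sim b_T(x)$ uniformly in this range.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{First moment of $Y^\pm$.} Put $(\alpha,\beta):=(\delta,0)$ for the sign $+$, and $(\alpha,\beta):=(0,\delta)$ for the sign $-$. We work in a tree of any age $s\leq T$ and apply Lemma~\ref{lem:king}.

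Suppose that $v$ has age $t$. Then $\kappa^\pm(v)$ has density $q_{t+\alpha}$. The ages $\tau$ of the non-root ancestors $u$ with $\kappa^\mp(u)\geq y$ form an independent Poisson process on $(t,s)$, with intensity $1-r_{\tau+\beta}(y)$. By Lemma~\ref{lem:poi}$(i)$, the probability that this process is empty, multiplied by $\e^{s-t}$, equals $b_{s+\beta}(y)/b_{t+\beta}(y)$. So the counted vertices with $\kappa^\pm(v)\in\mathrm dy$ have intensity
\begin{equation}\label{eq:g}
g_s^\pm(y)=b_{s+\beta}(y)\int_0^s\frac{q_{t+\alpha}(y)}{b_{t+\beta}(y)}\dd t,
\end{equation}
and $\E Y^\pm(x)=\int_x^\infty g_T^\pm(y)\dd y$.

Split the integral in \eqref{eq:g} according to whether $t+\beta\leq3y/4$. In the first range use Lemma~\ref{lem:poi}$(ii)$. In the second use $b_{t+\beta}\geq b_{3y/4}$ and the same lemma. By \eqref{eq:streak}, the integral is at most
\[
\exp(C\e^{-y/30})\big(\e^{\alpha-\beta}2^{-\lfloor y\rfloor-1}+\e^{-3y/4}\big).
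\]
Since $3/4>\log2$, we obtain
\begin{equation}\label{eq:gub}
g_s^\pm(y)\leq Cf_s(y)\qquad\text{for all }s\leq T\text{ and }y\geq1.
\end{equation}
In the other direction, $b_{t+\beta}\leq\e^{t+\beta}$ shows that for $s=T$ the integral is at least
\[
\e^{\alpha-\beta}2^{-\lfloor y\rfloor-1}\,\P(\alpha\leq G\leq T+\alpha),
\]
where $G$ is Gamma with shape $\lfloor y\rfloor+1$ and rate two. This probability tends to one uniformly in $y\in[L/2,3L/2]$. So if $\delta\to0$, then $g_T^\pm\sim f_T$ uniformly on that interval. The interval contains $W(x)$ when $x\leq1.4L$, and the first moment statements in $(i)$ follow from \eqref{eq:gub} and Lemma~\ref{lem:window}.

\emph{Second moment of $Y^+$.} We count ordered pairs $(v,v')$ of counted vertices. The pairs in which $v=v'$, or one vertex is an ancestor of the other, number at most twice the sum of the depths of the counted vertices. In the computation above, conditioning on $v$ being counted thins the Poisson process of its non-root ancestors, so their mean number is at most $T$. These pairs thus contribute at most $2(T+1)\E Y^+(x)$. This is $o(a_T(x)^2)$, because $a_T(x)\geq n^{0.02}$.

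Any other pair lies in two different branches below its last common ancestor $u$. Let $y=\kappa^+(v)$ and $y'=\kappa^+(v')$. We drop the constraint on $\kappa^-(u)$, and we only require the non-root ancestors of $u$ to have $\kappa^-<y$. If $u$ has age $s$, the bivariate Mecke formula~\cite[Theorem 4.4]{LP} shows that the two branches contribute $g_s^+(y)g_s^+(y')$. Applying Lemma~\ref{lem:king} to $u$, and treating the root separately, we bound the intensity of these pairs by
\[
g_T^+(y)g_T^+(y')+\int_0^T\frac{b_T(y)}{b_s(y)}\,g_s^+(y)g_s^+(y')\dd s\leq Cf_T(y)f_T(y')\big(1+\omega(y')\big).
\]
Here we used \eqref{eq:gub}, and
\begin{equation}\label{eq:omega}
\omega(y):=\int_0^T\frac{b_s(y)}{b_T(y)}\dd s\leq\int_0^T\e^{-(T-s)r_T(y)}\dd s\leq\min\Big\{T,\frac1{r_T(y)}\Big\}.
\end{equation}
On $W(x)$ we have $r_T\geq\gamma/2$, by Lemma~\ref{lem:poi}$(iii)$. Outside $W(x)$ we use $\omega\leq T$ and Lemma~\ref{lem:window}. Integrating over $y,y'\geq x$ gives $Ca_T(x)^2$, which proves $(i)$.

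\emph{Moments of $Z^\pm$.} With $\beta$ as before, Lemma~\ref{lem:king} shows that in a tree of age $s\leq T$ the mean of $Z^\pm(x)$ is
\[
b_{s+\beta}(x)\int_0^s\frac{\P(\Pi_{t+\beta}+U\leq x)}{b_{t+\beta}(x)}\dd t.
\]
The same splitting bounds the integral by $(1+o(1))(1+L\e^{-3x/4})=1+o(1)$. For $s=T$ and $\delta\to0$, the range $t\leq\log L$ alone contributes at least $1-o(1)$. This gives the first moments, and shows that the mean of $Z^+(x)$ at age $s$ is at most $Cb_s(x)$.

The decomposition of pairs used above now yields
\[
\E Z^+(x)^2\leq C(T+1)b_T(x)+Cb_T(x)^2\big(1+\omega(x)\big).
\]
In the range of $(ii)$ we have $b_T(x)=n^{1-o(1)}$ and $r_T(x)\geq\Phi(-A)/2$. So \eqref{eq:omega} concludes the proof.
\end{proof}

We shall also condition on the degree $P$ of the root of $\CY_T$. Each variable $V\in\{Y^\pm(x),Z^\pm(x)\}$ is a sum of $P$ independent and identically distributed terms, one for each branch at the root, and $P$ is Poisson with mean $T$. If $\eta$ denotes one such term, then $\E V=T\E\eta$ and $\operatorname{Var}V=T\E\eta^2$. Therefore
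\begin{equation}\label{eq:cond}
\E[V\mid P]=\frac PT\,\E V,\qquad \operatorname{Var}(V\mid P)\leq\frac PT\,\E V^2.
\end{equation}

\section{Proof of Theorems~\ref{thm:log} and~\ref{thm:sharp}}\label{sec:main}

We split $T_n$ into the subtrees that grow from its first $m$ vertices. Most of the cuts occur in those subtrees whose roots belong to a percolation cluster of $T_m$, and the sum over these subtrees obeys a law of large numbers.

\subsection{The coupling}
Let
\[
m:=\lfloor L^{1/10}\rfloor,\qquad \delta:=2m^{-1/3},\qquad T:=L-\log m-\delta/2.
\]
Start the Yule process from $T_m$ at time zero, and let $\tau$ be the time at which it becomes $T_n$. The population at time $s$, divided by $\e^s$, has mean $m$ and variance at most $m$. Chebyshev's inequality at the times $T$ and $T+\delta$ gives
\[
\P(T\leq\tau\leq T+\delta)\geq1-Cm^{-1/3}.
\]

For a vertex $v$ born by time $T$, let $\kappa^-(v)$ and $\kappa^+(v)$ be its priorities at the times $T$ and $T+\delta$. On the event above, $\kappa^-(v)\leq\kappa_n(v)\leq\kappa^+(v)$. Call the vertices born during $(T,T+\delta]$ \emph{late}. By a first moment bound,
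\begin{equation}\label{eq:late}
\P(\text{some late vertex has priority above $L/20$ at time $T+\delta$})\leq Cn\,\P(\Pi_2\geq L/20-1),
\end{equation}
which is smaller than any power of $1/n$.

Each $i\in[m]$ is the root of an independent copy of $\CY_T$. Let $P_i$ be its degree in that copy, and let $Y_i^\pm,Z_i^\pm$ be the variables of Section~\ref{sec:mom} for that copy. Let $\CG$ be the $\sigma$-algebra generated by $T_m$ and $(P_i,U_i,e_i)_{i\in[m]}$. Write $I(i)$ for the set of non-root vertices on the path from $1$ to $i$ in $T_m$, including $i$ when $i\neq1$. Finally, set
\[
\CC(y):=\{i\in[m]:P_j\leq y\text{ for all }j\in I(i)\},\qquad p(y):=\P(\Pi_T\leq y).
\]

We treat the two parts of Theorem~\ref{thm:sharp} together. For part $(i)$, let $x:=\kappa^-(1)$ and $\bar x:=P_1$. For part $(ii)$, let $x:=\bar x:=x_n$. In both cases put $\bar y:=\bar x\vee y_*$. Then $|x-\bar x|\leq m+1$, and $\bar x$ is independent of $T_m$ and $(P_j)_{j\geq2}$. Hence, given $\bar x$, the sets $\CC(\bar x)$ and $\CC(\bar y)$ are percolation clusters as in Lemma~\ref{lem:perc}, with parameters $p(\bar x)$ and $p(\bar y)$.

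\begin{proposition}\label{prop:approx}
In both cases,
\[
\frac{X_n(x)}{a_L(x)}=\frac{|\CC(\bar y)|}{m^{p(\bar y)}}+o_\P(1),\qquad \frac{R_n(x)}{b_L(x)}=\frac{|\CC(\bar x)|}{m^{p(\bar x)}}+o_\P(1).
\]
\end{proposition}

\begin{proof}
It suffices to work on the event $L-A\sqrt L\leq x\leq1.4L$ for a fixed $A$, since this event has probability close to one when $A$ is large. On it, $p(\bar x)$ and $p(\bar y)$ are bounded away from zero. We may also assume the following $\CG$-measurable conditions, each of which holds with high probability:
\begin{enumerate}
\item[$(a)$] $|P_i/T-1|\leq L^{-1/4}$ for all $i\in[m]$;
\item[$(b)$] $|\kappa^\pm(i)-P_i|\leq w/4$ for all $i\in[m]$;
\item[$(c)$] $|P_j-\bar x|>2w$ and $|P_j-\bar y|>2w$ for all $2\leq j\leq m$.
\end{enumerate}
Indeed, $(a)$ follows from Chebyshev's inequality and a union bound. For $(b)$, note that $|\kappa^\pm(i)-P_i|\leq m+1+e_i$ and $\E\sum_ie_i\leq2m=o(w)$. Condition $(c)$ fails with probability $O(mw/\sqrt L)=o(1)$, because $\max_k\P(\Pi_T=k)=O(L^{-1/2})$.

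We first compare the normalisations at the times $T$ and $L$. By Lemma~\ref{lem:poi}$(i)$ and $(iii)$, uniformly for $y,y'\geq1$ with $|y'-y|\leq2w$,
\[
\frac{b_T(y')}{b_L(y')}=\exp\Big(-(L-T)\big(p(y)+O(L^{-1/6})\big)\Big)\sim m^{-p(y)}.
\]
Together with Lemma~\ref{lem:window}, this gives
\begin{equation}\label{eq:scale}
a_T(x)\sim m^{-p(\bar y)}a_L(x),\qquad b_T(x)\sim m^{-p(\bar x)}b_L(x).
\end{equation}

\emph{The cuts.} For $i\in[m]$, let $x_i^\pm$ be the maximum of $x$ and the $\kappa^\pm(j)$, $j\in I(i)$. These levels are $\CG$-measurable. If $T\leq\tau\leq T+\delta$ and the event in \eqref{eq:late} does not occur, then
\begin{equation}\label{eq:sand}
\sum_{i\in\CC(\bar y)}Y_i^-(x_i^+)\leq X_n(x)\leq m+\sum_{i=1}^mY_i^+(x_i^-).
\end{equation}
The term $m$ accounts for the vertices of $T_m$, and it is $o(a_L(x))$ by Lemma~\ref{lem:window}.

Suppose that $i\notin\CC(\bar y)$. Then $(b)$ and $(c)$ give $x_i^-> \hat x+w$. By \eqref{eq:cond}, Proposition~\ref{prop:mom} and Lemma~\ref{lem:window}, all such $i$ together contribute at most $Cm\e^{-cL^{1/6}}a_T(x)=o(a_L(x))$ to the conditional mean of the upper bound. So their contribution is $o_\P(a_L(x))$.

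Suppose that $i\in\CC(\bar y)$. Then $(b)$ and $(c)$ give $x\leq x_i^\pm\leq x\vee(\hat x-w)$. By Lemma~\ref{lem:window}, $a_T(x_i^\pm)\sim a_T(x)$ uniformly in $i$. The summands in \eqref{eq:sand} are independent given $\CG$. By $(a)$, \eqref{eq:cond} and Proposition~\ref{prop:mom}, each of the two sums
\[
\sum_{i\in\CC(\bar y)}Y_i^\pm(x_i^\mp)
\]
therefore has conditional mean $(1+o(1))|\CC(\bar y)|a_T(x)$ and conditional variance at most $C|\CC(\bar y)|a_T(x)^2$.

Divide by $a_L(x)$ and use \eqref{eq:scale}. Since $|\CC(\bar y)|=O_\P(m^{p(\bar y)})$ by Lemma~\ref{lem:perc}, the conditional mean becomes $m^{-p(\bar y)}|\CC(\bar y)|+o_\P(1)$. The conditional variance becomes $O_\P(m^{-p(\bar y)})=o_\P(1)$. Chebyshev's inequality and \eqref{eq:sand} prove the first claim.

\emph{The survivors.} By $(b)$ and $(c)$, for either sign, $\kappa^\pm(j)\leq x$ holds for all $j\in I(i)$ if and only if $i\in\CC(\bar x)$. So if $T\leq\tau\leq T+\delta$, then
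\[
\sum_{i\in\CC(\bar x)}Z_i^-(x)\leq R_n(x)\leq\Sigma+\Sigma',\qquad \Sigma:=\sum_{i\in\CC(\bar x)}\big(1+Z_i^+(x)\big).
\]
Here $\Sigma'$ is the number of late vertices whose youngest non-late ancestor is counted in $\Sigma$. Given the tree at time $T$ and the tie-breakers, $\Sigma'$ has mean $(\e^\delta-1)\Sigma$. Hence $\Sigma'=o_\P(\Sigma)$.

By \eqref{eq:cond} and Proposition~\ref{prop:mom}$(ii)$, both the lower bound and $\Sigma$ have conditional mean $(1+o(1))|\CC(\bar x)|b_T(x)$ given $\CG$. Their conditional variances are at most $C_A|\CC(\bar x)|b_T(x)^2$. The second claim follows from \eqref{eq:scale} and Chebyshev's inequality as before.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $\xi_n:=(\bar x-L)/\sqrt L$. By Lemma~\ref{lem:poi}$(iii)$,
\[
p(\bar x)=\Phi(\xi_n)+o(1),\qquad p(\bar y)=(\Phi(\xi_n)\vee\gamma)+o(1).
\]
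Part $(ii)$ now follows from Proposition~\ref{prop:approx} and Lemma~\ref{lem:perc}.

For part $(i)$, the root has no late child with probability $\e^{-\delta}\to1$. So with high probability $K_n=\kappa^-(1)=x$, and then $X_n=X_n(x)$ and $R_n=R_n(x)$. Moreover,
\[
\frac{D_n-L}{\sqrt L}=\xi_n+o_\P(1),\qquad \xi_n=\frac{P_1-L}{\sqrt L}\toindis N.
\]
Along any sequence of values of $P_1$ for which $\xi_n\to\xi\in\mathbb R$, Lemma~\ref{lem:perc} shows that the conditional laws of the two normalised cluster sizes converge to those of $M_{\Phi(\xi)\vee\gamma}$ and $M_{\Phi(\xi)}$. Integrating over $P_1$ and applying Proposition~\ref{prop:approx} gives the joint convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $N_n:=(K_n-L)/\sqrt L$, which differs from $(D_n-L)/\sqrt L$ by at most $L^{-1/2}$. The limits of $X_n/a_L(K_n)$ and $R_n/b_L(K_n)$ in Theorem~\ref{thm:sharp}$(i)$ are almost surely positive and finite. Hence, by Lemmas~\ref{lem:window} and~\ref{lem:poi}$(iv)$,
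\begin{align*}
\log X_n&=L-h(K_n\vee y_*)+O_\P(\log L)=\gamma L-\sqrt L\,\Theta(N_n\vee\xi_*)+O_\P(\log L),\\
\log R_n&=L-\Lambda(K_n)+O_\P(1)=L-\sqrt L\,\psi(N_n)+O_\P(1).
\end{align*}
Since $N_n\toindis N$, the continuous mapping theorem concludes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:mean} and~\ref{thm:early}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By Lemmas~\ref{lem:window} and~\ref{lem:laplace}, the ratio $a_L(x)/A_n$ tends to one uniformly in $1\leq x\leq y_*-w$, and to zero uniformly in $x\geq y_*+w$. Also $\P(|K_n-y_*|\leq w)\to0$. The convergence in distribution thus follows from Theorem~\ref{thm:sharp}$(i)$. The limit of $X_n/A_n$ has mean
\[
\P(N<\xi_*)\,\E M_\gamma=\frac{\gamma}{\Gamma(1+\gamma)}=\frac1{\Gamma(\gamma)},
\]
so it remains to prove uniform integrability.

The degree $D_n$ is a sum of independent Bernoulli variables, with mean at least $L$. Therefore
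\[
\P(D_n\leq L/20)\leq20^{L/20}\,\E\,20^{-D_n}\leq20^{L/20}\e^{-0.95L}\leq n^{-0.8}.
\]
Since $X_n\leq n$, it follows that $\E[X_n\ind_{\{K_n\leq L/20\}}]\leq n^{0.2}=o(A_n)$.

For the complementary event, run the Yule process from a single vertex, now with $T:=L-1$ and $\delta:=2$. The time $\tau$ at which it becomes $T_n$ is independent of $T_n$ and the tie-breakers. Since $\P(\tau\leq t)=(1-\e^{-t})^{n-1}$, we have $\P(T\leq\tau\leq T+\delta)\geq c$ for $n$ large.

On this event, if $K_n>L/20$ and no late vertex has priority above $L/20$, then $X_n\leq Y^+(1)$. The bound \eqref{eq:late} holds in this setting as well. By independence, Proposition~\ref{prop:mom}$(i)$ and Lemma~\ref{lem:laplace},
\[
c\,\E\big[X_n^2\ind_{\{K_n>L/20\}}\big]\leq\E Y^+(1)^2+o(1)\leq Ca_L(1)^2\leq CA_n^2.
\]
Hence $X_n/A_n$ is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:early}]
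$(i)$ For fixed $\beta>0$, let $x_\beta:=L+\beta\sqrt{L\log L}$. Then $K_n<x_\beta$ with high probability. Theorem~\ref{thm:sharp}$(ii)$ with $\xi=\infty$ gives
\[
\frac{X_n(x_\beta)}{a_L(x_\beta)}\toinp1,\qquad \frac{R_n(x_\beta)}{n\e^{-\Lambda(x_\beta)}}\toinp1.
\]
By Lemma~\ref{lem:poi}$(v)$, the fraction $R_n(x_\beta)/n$ tends in probability to zero if $\beta<1$, and to one if $\beta>1$. So for $\beta<1<\beta'$, with high probability
\[
X_n(x_{\beta'})\leq H_n(\alpha)\leq X_n(x_\beta).
\]
Finally, Lemma~\ref{lem:window} and the bound $\Lambda(x_\beta)\leq\Lambda(L)=O(\sqrt L)$ give
\[
\log a_L(x_\beta)=\gamma L-\beta\log2\,\sqrt{L\log L}+O(\sqrt L).
\]
Letting $\beta$ and $\beta'$ tend to one proves the claim.

$(ii)$ Let $\ell_n$ be the label of the vertex of highest priority. We use the following consequence of~\cite[Theorem 2.2]{Lod}: the sequence $d_n(\ell_n)-\log_2n$ is tight, and
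\begin{equation}\label{eq:lod}
\frac{\log\ell_n-(1-1/(2\log2))L}{\sqrt{L/(4\log2)}}\toindis N.
\end{equation}
That theorem is stated along subsequences on which the fractional part of $\log_2n$ converges. The limit in \eqref{eq:lod} is the same along all of them, so it holds along the full sequence. In particular, $\ell_n\neq1$ with high probability.

Let $s_n(\ell)$ be the size of the subtree of $\ell$ in $T_n$, and let $B_\ell$ be the event that $s_n(\ell)$ lies outside the interval $(n/(\ell L),\,nL^2/\ell)$. By \eqref{eq:lod} and tightness, it suffices to show that for every fixed $A$,
\begin{equation}\label{eq:goal}
\sum_{\ell=2}^n\P\big(d_n(\ell)\geq\log_2n-A,\ B_\ell\big)\to0.
\end{equation}

We have $\E\,2^{d_n(\ell)}=\prod_{j=\ell}^{n-1}(1+1/j)=n/\ell$. Let $\widetilde\P$ be the probability measure with density $(\ell/n)2^{d_n(\ell)}$. Under $\widetilde\P$, vertex $\ell$ attracts new vertices with weight two, and all other vertices have weight one. So $s_j(\ell)+1$, $j\geq\ell$, evolves as the number of red balls in a P\'olya urn started with $2$ red and $\ell-1$ blue balls. Its mean at $j=n$ is $2(n+1)/(\ell+1)\leq2n/\ell$, and for $0\leq k\leq n-\ell$,
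\[
\widetilde\P\big(s_n(\ell)=k+1\big)=(k+1)\frac{\ell(\ell-1)}{n(n-1)}\prod_{i=0}^{k-1}\frac{n-\ell-i}{n-2-i}\leq(k+1)\frac{\ell^2}{n^2}.
\]
Markov's inequality for the upper tail and summation for the lower tail give $\widetilde\P(B_\ell)\leq3/L^2$. The $\ell$th term of \eqref{eq:goal} is therefore at most
\[
\frac{2^A}{n}\cdot\frac n\ell\cdot\widetilde\P(B_\ell)\leq\frac{3\cdot2^A}{\ell L^2}.
\]
The sum over $\ell$ is $O(1/L)$, which completes the proof.
\end{proof}

\end{document}
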